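# A short proof that the Robin ground state is not log-concave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Clutterbuck and Hauer proved that on a convex polytope which is not a product of circumsolids, the Robin ground state is not log-concave for small positive Robin parameter. We give a short, elementary proof in which one integration by parts replaces their regularity theory on polyhedral cones. A refinement of the argument shows that the ground state has a non-convex superlevel set in every dimension, as they conjectured.

## 1. Introduction

Let $d\ge2$ and let
$$\Omega=\{x\in\mathbb R^d:\ x\cdot\nu_i<b_i,\ i=1,\dots,m\}$$
be a nonempty bounded convex polytope, where $|\nu_i|=1$ and no inequality is redundant. It is a *circumsolid* if it has the form $\{x:(x-c)\cdot\nu_i<R\text{ for all }i\}$ with $R>0$, so that an inscribed ball touches every facet. It is a *product of circumsolids* if $\Omega=\Omega_1\times\dots\times\Omega_k$ for an orthogonal decomposition $\mathbb R^d=E_1\oplus\dots\oplus E_k$, $k\geq 1$, and circumsolids $\Omega_j\subset E_j$.

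The Robin ground state $u_\alpha$ is the positive first eigenfunction of
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega .$$

**Theorem A** (Andrews–Clutterbuck–Hauer [1, Theorem 1.2]). *If $\Omega$ is not a product of circumsolids, then $u_\alpha$ fails to be log-concave for all sufficiently small $\alpha>0$.*

### Previous work

The Dirichlet ground state of a convex domain is log-concave [3]. Theorem A answered Smits's question [10] about the Robin case. For large $\alpha$, log-concavity does hold on uniformly convex domains that are sufficiently smooth (Crasta and Fragalà [5]), and $C^{3,1}$ regularity is enough (Ye and Zhang [13]).

The only proof of Theorem A that I know is the original one. It linearises at $\alpha=0$, which leads to the problem
$$\Delta v=-\mu\ \text{ in }\Omega,\qquad \partial_\nu v=-1\ \text{ on }\partial\Omega,\qquad \mu=|\partial\Omega|/|\Omega|. \tag{N}$$
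The difficulty is to show that a concave solution of (N) is quadratic. This occupies Sections 4–7 of [1], which show that such a solution lies in $C^2(\overline\Omega)$ and that $C^2(\overline\Omega)$ solutions are quadratic. The argument uses eigenfunction expansions and a maximum principle on cones, an induction over the boundary strata, an ODE analysis of homogeneous harmonic functions, and two inductions on the dimension.

It is also shown in [1, Theorem 1.3] that $u_\alpha$ has a non-convex superlevel set if, in addition, $d=2$ or some boundary point has "inconsistent normals". The general case is Conjecture 2 in [1, Section 10].

### What is new

**A short proof of Theorem A (Section 2).** A concave solution of (N) has bounded Hessian. The function $|D^2v|^2$ is subharmonic and has zero normal derivative on the facets. The rest of the boundary has zero capacity, so an integration by parts gives $D^3v=0$. This replaces Sections 4–7 of [1] and needs no analysis at edges or vertices. Only basic facts about $H^1$ and Weyl's lemma are used.

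**A proof of the conjecture (Section 3).** This section is not needed for Theorem A.

**Theorem B.** *In every dimension $d\ge2$, if $\Omega$ is not a product of circumsolids, then $u_\alpha$ has a non-convex superlevel set for all sufficiently small $\alpha>0$.*

No result of [1] is used. The reduction to (N) and the passage from quadratic solutions to circumsolids are ideas of [1], and both are reproved here. The integration by parts is an instance of Bochner's method, as in the Berger–Ebin theorem on Codazzi tensors [2]. Edelen and Li [6] recently used a Bochner identity for the Hessian with a logarithmic cutoff for a different purpose, namely to estimate Neumann eigenvalues of non-obtuse spherical polyhedra.

### Notation

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $|\cdot|$ for the Euclidean norm of a tensor. The letter $C$ denotes constants that may change from line to line. A *solution of* (N) is a function $v\in H^1(\Omega)$ such that
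$$\int_\Omega\nabla v\cdot\nabla\varphi+\int_{\partial\Omega}\varphi=\mu\int_\Omega\varphi\qquad\text{for all }\varphi\in H^1(\Omega). \tag{1}$$
It is smooth in $\Omega$ by Weyl's lemma.

## 2. Proof of Theorem A

Suppose that $u_\alpha$ is log-concave along a sequence $\alpha\downarrow0$. The following three lemmas show that $\Omega$ is then a product of circumsolids.

**Lemma 1.** *If $u_\alpha$ is log-concave along a sequence $\alpha\downarrow0$, then* (N) *has a concave solution.*

*Proof.* Testing the Rayleigh quotient with a constant shows that the first eigenvalue satisfies $0\le\lambda_\alpha\le\alpha\mu$. Normalise $u_\alpha$ to have mean value $1$ and write $u_\alpha=1+\alpha v_\alpha$, so that $\int_\Omega v_\alpha=0$. The weak eigenvalue equation, divided by $\alpha$, is
$$\int_\Omega\nabla v_\alpha\cdot\nabla\varphi+\int_{\partial\Omega}u_\alpha\varphi=\frac{\lambda_\alpha}{\alpha}\int_\Omega u_\alpha\varphi . \tag{2}$$
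Take $\varphi=v_\alpha$. The Poincaré and trace inequalities give
$$\|\nabla v_\alpha\|^2=\lambda_\alpha\|v_\alpha\|^2-\int_{\partial\Omega}(v_\alpha+\alpha v_\alpha^2)\le C\alpha\|\nabla v_\alpha\|^2+C\|\nabla v_\alpha\|.$$
Hence $v_\alpha$ is bounded in $H^1$ as $\alpha\to0$, and $u_\alpha\to1$ in $H^1$. Along a subsequence, $v_\alpha\to v$ weakly in $H^1$ and almost everywhere, and $\lambda_\alpha/\alpha$ converges. Taking $\varphi=1$ in (2) shows that its limit is $\mu$. So (2) passes to the limit and gives (1).

The concave functions $\alpha^{-1}\log u_\alpha=\alpha^{-1}\log(1+\alpha v_\alpha)$ also converge to $v$ almost everywhere. Thus, for each $t\in(0,1)$,
$$v((1-t)x+ty)\ge(1-t)v(x)+tv(y) \tag{3}$$
for almost every pair $(x,y)\in\Omega\times\Omega$. By continuity, (3) holds for every pair. ∎

**Lemma 2.** *A concave solution $v$ of* (N) *is a quadratic polynomial.*

*Proof.* Put $H=D^2v$. Let $S\subset\partial\Omega$ be the union of the faces of dimension at most $d-2$. Steps (a) and (b) do not use concavity.

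*(a) Reflection.* Near a point of $\partial\Omega\setminus S$, choose Euclidean coordinates in which $\Omega$ is $\{x_1>0\}$. The function $h=v-x_1+\mu x_1^2/2$ is weakly harmonic with zero Neumann data on $\{x_1=0\}$. Its even extension is therefore weakly harmonic, hence smooth. Each entry of $H=D^2h-\mu\, e_1\otimes e_1$ is even or odd in $x_1$, so $|H|^2$ is even. Thus $v$ is smooth on $\overline\Omega\setminus S$. Since also the entries of $H$ are harmonic, we have
$$\partial_\nu|H|^2=0\ \text{ on }\partial\Omega\setminus S,\qquad \Delta|H|^2=2|\nabla H|^2\ \text{ in }\Omega. \tag{4}$$

*(b) Cutoff.* Let $\rho=\operatorname{dist}(\cdot,S)$. Since $S$ lies in finitely many affine subspaces of codimension two, $|\Omega\cap\{\rho<t\}|\le Ct^2$. Put
$$\chi(t)=\min\{1,(t-1)_+\},\qquad \eta_N=\frac1N\sum_{k=N+1}^{2N}\chi(2^k\rho).$$
Then $\eta_N$ is Lipschitz, vanishes near $S$, and equals $1$ where $\rho\ge2^{-N}$. The gradient of $\chi(2^k\rho)$ has length at most $2^k$ and vanishes almost everywhere outside the shell $\{2^{-k}<\rho<2^{1-k}\}$. These shells are disjoint and have volume at most $C4^{-k}$. Hence
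$$\|\nabla\eta_N\|^2\le C/N. \tag{5}$$

*(c) Integration by parts.* The eigenvalues of $H$ are nonpositive and have sum $-\mu$, so $|H|\le\mu$. By (4) and the divergence theorem,
$$\|\eta_N\nabla H\|^2=\frac12\int_\Omega\eta_N^2\,\Delta|H|^2=-\int_\Omega\eta_N\nabla\eta_N\cdot\nabla|H|^2\le2\mu\,\|\nabla\eta_N\|\,\|\eta_N\nabla H\|.$$
All these integrals are finite because $\eta_N$ vanishes near $S$. Therefore $\|\eta_N\nabla H\|\le2\mu\|\nabla\eta_N\|\to0$, and so $\nabla H=0$ in $\Omega$. ∎

**Lemma 3.** *If* (N) *has a quadratic solution, then $\Omega$ is a product of circumsolids.*

*Proof.* Write $\nabla v(x)=p-Ax$ with $A$ symmetric. On the $i$th facet the boundary condition reads $x\cdot A\nu_i=1+p\cdot\nu_i$. So $A\nu_i$ is orthogonal to that facet, which means that $\nu_i$ is an eigenvector of $A$.

Let $E$ be an eigenspace of $A$, with eigenvalue $a$ and orthogonal projection $\pi_E$. Each normal lies in $E$ or in $E^\perp$. At least one lies in $E$, because $\Omega$ is bounded. The boundary condition becomes
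$$ab_i=1+p\cdot\nu_i\qquad(\nu_i\in E). \tag{6}$$

Suppose that $a\le0$. Fix $x\in\Omega$ and put $\xi=\pi_E(p-ax)$. Then $\xi\cdot\nu_i=a(b_i-x\cdot\nu_i)-1<0$ for $\nu_i\in E$, while $\xi\cdot\nu_i=0$ for the other normals. So $\xi\ne0$ and the ray $x+t\xi$, $t\geq 0$, stays in $\Omega$. This is impossible, and hence $a>0$.

By (6), the inequalities $x\cdot\nu_i<b_i$ with $\nu_i\in E$ say exactly that $\pi_Ex$ lies in
$$\Omega_E=\{y\in E:\ (y-\pi_Ep/a)\cdot\nu_i<1/a\ \text{ for all }\nu_i\in E\}.$$
Thus $\Omega$ is the product of the circumsolids $\Omega_E$ over the eigenspaces of $A$. ∎

**This completes the proof of Theorem A.**

*Remark.* For small $\alpha<0$ the trace inequality gives $|\lambda_\alpha|\le C|\alpha|$, and $\alpha^{-1}\log u_\alpha$ is concave exactly when $u_\alpha$ is log-convex. The same proof, with $C|\alpha|$ in place of $C\alpha$, shows that under the hypothesis of Theorem A, $u_\alpha$ is not log-convex for small $\alpha<0$. This is the first assertion of [1, Theorem 1.5].

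## 3. Non-convex superlevel sets: proof of Theorem B

Suppose that $u_\alpha$ is *quasiconcave*, meaning that all its superlevel sets are convex, along a sequence $\alpha\downarrow0$. The proof of Lemma 1, with $\min\{v(x),v(y)\}$ on the right of (3), gives a quasiconcave solution $v$ of (N). By Lemma 3 it suffices to show that $H=D^2v$ is constant.

We no longer know that $H$ is bounded. We show instead that it grows at most like the inverse distance to the faces of codimension three, and that this is enough.

Call a function *Neumann harmonic* if it is weakly harmonic with zero Neumann data on the flat boundary pieces under consideration. We use two standard estimates.

**(E1)** Let $\Pi$ be a half-space containing $x$, and let $w$ be Neumann harmonic in $\Pi\cap B_r(x)$. Then $|D^2w(x)|\le Cr^{-2}\sup|w|$. This follows from even reflection and the interior estimate for harmonic functions.

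**(E2)** (De Giorgi–Moser.) Solutions of (N) are bounded. If $W$ is a wedge with $0$ on its edge and $w$ is Neumann harmonic in $W\cap B_R$, then for $r<R$,
$$\sup_{W\cap B_r}|w|\le C(W,r,R)\|w\|_{L^2(W\cap B_R)}.$$
These bounds use only that the boundary is Lipschitz. They follow from [7, Theorem 8.17] by flattening and reflection; see [8, Section 3].

### Step 1. The solution $v$ is Lipschitz

By (E2) we may subtract a constant and assume $v\le0$. Consider the classical $P$-function $P=|\nabla v|^2+2\mu v$ (see [11]). Where $\nabla v\neq0$, quasiconcavity gives $H\le0$ on $(\nabla v)^\perp$. Since $\operatorname{tr}H=-\mu$, it follows that $H(\nabla v,\nabla v)\ge-\mu|\nabla v|^2$. In other words, $\nabla v\cdot\nabla P\ge0$.

Let $\Phi$ be smooth, bounded and nondecreasing, zero on $(-\infty,2\mu]$ and positive elsewhere. Put $X=e^v\Phi(P)\nabla v$. Where $\Phi(P)>0$ we have $|\nabla v|^2\ge P>2\mu$, so
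$$\operatorname{div}X\ge e^v\Phi(P)(|\nabla v|^2-\mu)\ge\mu e^v\Phi(P).$$
Also $X\cdot\nu\le0$ on $\partial\Omega\setminus S$. By (5),
$$\mu\int_\Omega\eta_Ne^v\Phi(P)\le-\int_\Omega X\cdot\nabla\eta_N\le C\|\nabla v\|\,\|\nabla\eta_N\|\to0.$$
Hence $P\le2\mu$. Since $v$ is bounded, so is $\nabla v$.

### Step 2. A Hessian bound where two facets meet

**Lemma 4.** *Let $0<\theta<\pi$ and $W=\{(z,y)\in\mathbb C\times\mathbb R^{d-2}:0<\arg z<\theta\}$. Let $V$ be quasiconcave and $L$-Lipschitz on $W\cap B_1$. Suppose that, weakly, $\Delta V=-\mu'$ for a constant $\mu'\in[0,L]$ and $\partial_\nu V=-1$ on $\partial W\cap B_1$. Then*
$$|D^2V(z,0)|\le C(d,\theta,L)\qquad\text{for }(z,0)\in W,\ |z|<1/8.$$

*Proof.* All constants depend only on $d,\theta,L$. Let $\gamma\in\mathbb R^2=\mathbb C$ have scalar product $-1$ with both outer normals. It points along the bisector of the sector. The function
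$$w=V-V(0)-\gamma\cdot z+\mu'|z|^2/4$$
is Neumann harmonic, and $|w|\le C$. Put $\beta=\pi/\theta>1$. If $\beta=2$, two reflections extend $w$ harmonically to $B_1$ and the lemma follows. Assume from now on that $\beta\ne2$.

The wedge is invariant under translations in $y$. By difference quotients and Caccioppoli's inequality, the first and second $y$-derivatives of $w$ are Neumann harmonic, with $H^1$ bounds on smaller balls. So (E2) gives
$$|D_y^2w|\le C,\qquad|\Delta_zw|=|\Delta_yw|\le C\qquad\text{in }W\cap B_{3/4}. \tag{7}$$

*Expansion.* We claim that, uniformly for $|z|,|y|<1/4$,
$$w(z,y)=w(0,y)+a(y)\operatorname{Re}z^\beta+O(|z|^2),\qquad |a(y)|\le C. \tag{8}$$
Fix $y$, put $\zeta=z^\beta$, and reflect $w(\cdot,y)$ evenly across the real $\zeta$-axis. This gives a bounded smooth function $g$ on $D=\{0<|\zeta|<2^{-\beta}\}$. By (7), $|\Delta g|\le C|\zeta|^{\kappa-2}$, where $\kappa=2/\beta\in(0,2)\setminus\{1\}$. Define
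$$U(\zeta)=\frac1{2\pi}\int_DK(\zeta/\xi)\,\Delta g(\xi)\,dA(\xi),\qquad
K(\tau)=\begin{cases}\log|1-\tau|,&\kappa<1,\\ \log|1-\tau|+\operatorname{Re}\tau,&\kappa>1.\end{cases}$$
In both cases $\int_{\mathbb C}|K(1/\xi)|\,|\xi|^{\kappa-2}\,dA(\xi)<\infty$. By scaling, $|U(\zeta)|\le C|\zeta|^\kappa=C|z|^2$.

The function $U$ differs from the logarithmic potential of $\Delta g$ by an affine function. Thus $g-U$ is bounded and harmonic in $D$, and so extends harmonically across $0$. It is even in $\operatorname{Im}\zeta$, so it equals $g(0)+a\operatorname{Re}\zeta+O(|\zeta|^2)$ with $|a|\le C$. This proves (8).

*If $\beta<2$, then $a(y)=0$.* Here we adapt the planar argument of [1, Section 9]. Fix $y$. Use orthonormal coordinates $(s,t)$ in the $z$-plane, with $s$ along the bisector. Then $\psi(s,t)=a(y)\operatorname{Re}z^\beta$ is harmonic, homogeneous of degree $\beta$, and odd in $t$. For $k\in\mathbb R$, consider the straight lines
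$$z_\varepsilon(t)=\bigl(\varepsilon-\varepsilon^\beta kt/|\gamma|,\ \varepsilon t\bigr).$$
Since $1<\beta<2$, (8) gives, for $|t|<\tan(\theta/2)$,
$$\varepsilon^{-\beta}\bigl(V(z_\varepsilon(t),y)-V(0,y)-|\gamma|\varepsilon\bigr)\to\psi(1,t)-kt\qquad(\varepsilon\downarrow0).$$
So $\psi(1,t)-kt$ is quasiconcave for every $k$. Taking $k$ to be the slope of an arbitrary chord shows that $\psi(1,\cdot)$ is concave. Being odd, it is linear, and hence $\psi=c\,s^{\beta-1}t$. This is harmonic only if $c=0$. Thus $a(y)=0$.

*Conclusion.* If $\beta>2$, the term $a(y)\operatorname{Re}z^\beta$ is itself $O(|z|^2)$. So in both cases $w(z,y)=w(0,y)+O(|z|^2)$. Letting $z\to0$ in (7) gives a $C^{1,1}$ bound for $w(0,\cdot)$. Since $w(0,0)=0$, there is $p\in\mathbb R^{d-2}$ with
$$|w(z,y)-p\cdot y|\le C(|z|^2+|y|^2)\qquad(|z|,|y|<1/4).$$
For a small $c(\theta)>0$, the ball of radius $c(\theta)|z|$ about $(z,0)$ meets at most one of the two hyperplanes bounding $W$. Applying (E1) to $w-p\cdot y$ in this ball proves the lemma. ∎

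### Step 3. A global Hessian bound

Put $\ell_i(x)=b_i-x\cdot\nu_i$. For $x\in\Omega$, let $\delta_1(x)\le\delta_2(x)\le\delta_3(x)$ be the three smallest of the numbers $\ell_i(x)$. These functions are $1$-Lipschitz and at most $\operatorname{diam}\Omega$. We claim that
$$|\Omega\cap\{\delta_3<t\}|\le Ct^3,\qquad |H|\le C/\delta_3 . \tag{9}$$

For the first bound, consider three distinct indices. If their normals are independent, the part of $\Omega$ where all three $\ell_i$ are less than $t$ has volume at most $Ct^3$. If they are dependent, a nontrivial linear combination of the three $\ell_i$ is constant. This constant is nonzero. Otherwise, since the $\ell_i$ are positive on $\Omega$, one of them would be a nonnegative combination of the other two, and its inequality would be redundant. So in the dependent case the three $\ell_i$ cannot all be small.

For the second bound, fix a small $c_0>0$ depending only on $\Omega$. Given $x\in\Omega$, relabel so that $\ell_j(x)=\delta_j(x)$ for $j=1,2$.

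Suppose first that $\delta_2(x)\ge c_0\delta_3(x)$. The function $h=v-\ell_1+\mu\ell_1^2/2$ is Lipschitz by Step 1. Applying (E1) to $h-h(x)$ with $r=\delta_2(x)$ gives $|H(x)|\le \mu+C/\delta_2(x)\le C/\delta_3(x)$.

Now suppose that $\delta_2(x)<c_0\delta_3(x)$. For $c_0$ small, the hyperplanes $\{\ell_1=0\}$ and $\{\ell_2=0\}$ cannot be parallel. The orthogonal projection $q$ of $x$ onto their intersection satisfies $|x-q|\le C\delta_2(x)$. Put $R=\delta_3(x)/2$. For $c_0$ small we have $|x-q|<R/8$. Then $B_R(q)\subset B_{\delta_3(x)}(x)$, so in $B_R(q)$ the polytope coincides with the wedge $\{\ell_1>0,\ \ell_2>0\}$. Apply Lemma 4 to
$$V(\xi)=\bigl(v(q+R\xi)-v(q)\bigr)/R,\qquad \mu'=\mu R.$$
Only finitely many angles $\theta$ occur, so $|H(x)|\le C/R$ with a uniform constant. This proves (9).

### Step 4. Integration by parts with a smaller power

We repeat step (c) of Lemma 2 with a power of $|H|$ below one. The subharmonicity of such powers goes back to Stein–Weiss [12] and Calderón–Zygmund [4]. We include the computation. Put
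$$f=1+|H|^2,\qquad \sigma=\frac{d-1}{2d}.$$
A trace-free symmetric matrix $M$ satisfies $|Me|^2\le(1-\frac1d)|M|^2$ for every unit vector $e$, since each eigenvalue is minus the sum of the other $d-1$. Apply this to $M=D^2\partial_kv$ and sum over $k$. This gives $|\partial_eH|^2\le(1-\frac1d)|\nabla H|^2$, and hence
$$|\nabla f|^2\le4\left(1-\tfrac1d\right)f\,|\nabla H|^2 .$$
Together with (4), this yields $\partial_\nu f^\sigma=0$ on $\partial\Omega\setminus S$, the bound $|\nabla f^\sigma|\le2\sigma f^{\sigma-1/2}|\nabla H|$, and
$$\Delta f^\sigma=\sigma f^{\sigma-1}\Bigl(2|\nabla H|^2-(1-\sigma)\frac{|\nabla f|^2}{f}\Bigr)\ge\frac{2\sigma}{d^2}f^{\sigma-1}|\nabla H|^2 .$$
Let $\eta$ be Lipschitz and vanish near $S$. Multiplying by $\eta^2$, integrating by parts and using Cauchy–Schwarz, we obtain
$$\int_\Omega\eta^2f^{\sigma-1}|\nabla H|^2\le4d^4\int_\Omega f^\sigma|\nabla\eta|^2 .$$
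Take $\eta=\eta_N\,\chi(\delta_3/\varepsilon)$. By (9), $f$ is bounded on $\{\delta_3\ge\varepsilon\}$. So by (5), the contribution of $\nabla\eta_N$ vanishes as $N\to\infty$. Using both bounds in (9) for the remaining term,
$$\int_{\{\delta_3>2\varepsilon\}}f^{\sigma-1}|\nabla H|^2\le\frac{C}{\varepsilon^{2}}\int_{\{\varepsilon<\delta_3<2\varepsilon\}}f^\sigma\le C\varepsilon^{-2-2\sigma+3}=C\varepsilon^{1/d}.$$
Letting $\varepsilon\to0$ gives $\nabla H=0$. By Lemma 3, $\Omega$ is a product of circumsolids. This proves Theorem B. ∎

*Remark.* Expansions such as (8) are classical in the theory of edge singularities; see [9]. We proved the case we need directly.
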